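\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[The optimal spectral gap for congruence covers]{The optimal spectral gap for congruence covers of Schottky semigroups and thick Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best congruence spectral gap that a Schottky semigroup in $\SL(\ZZ)$ of dimension $\delta$ can have. It is $\min\{\delta/2,\,1/2-\theta\}$, where $\theta\le 7/64$ is the true exponent in Selberg's eigenvalue problem. In particular, for every $\delta\le 25/32$ we construct semigroups whose new resonances of bounded height satisfy $\operatorname{Re}s\le\delta/2+\epsilon$ at all levels, unconditionally. We also construct Schottky surfaces all of whose congruence covers have $\lambda_1\ge 975/4096-\epsilon$, and show that Selberg's conjecture is equivalent to an analogue for Schottky surfaces.
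\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spectral gaps for congruence covers and main results}
Write $\Lambda=\SL(\ZZ)$, and let $\Lambda(q)$ be its principal congruence subgroup of level $q$. Define $\theta\ge0$ by
$$
\tfrac14-\theta^2=\inf_{q\ge1}\lambda_1(\Lambda(q)\backslash\HH),
$$
where $\lambda_1$ is the bottom of the Laplace spectrum on the orthogonal complement of the constants. Selberg \cite{Se} proved $\theta\le\frac14$ and conjectured $\theta=0$. The record, due to Kim and Sarnak \cite{KS}, is $\theta\le\frac7{64}$.

Now let $\Gamma\subset\Lambda$ be a Schottky group whose limit set has dimension $\delta$. Put $\Gamma(q)=\Gamma\cap\Lambda(q)$ and $X(q)=\Gamma(q)\backslash\HH$. The first resonance of $X(q)$ is $s=\delta$, and the resonances with $\operatorname{Re}s>\frac12$ are real and correspond to eigenvalues $s(1-s)$. The problem is to keep the \emph{new} resonances, those not inherited from $X(1)$, away from $\delta$. Gaps of unspecified size were obtained by Bourgain--Gamburd--Sarnak \cite{BGS} and Oh--Winter \cite{OW}. Magee--Oh--Winter \cite{MOW}, with an appendix by Bourgain--Kontorovich--Magee, treat semigroups as well. The following explicit bounds are known for new eigenvalues.
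\begin{itemize}
\item Gamburd \cite{Ga}: $s\le\frac56$, if $\delta>\frac56$ and $q$ is a large prime.
\item Calder\'on--Magee \cite{CM}: $s\le\frac\delta6+\frac23+\epsilon$, if $\delta>\frac45$ and $q$ has only large prime factors.
\item Soares \cite{So}: $s\le\frac56\delta+\epsilon$ for the Hecke covers of almost all prime levels, if $\delta>\frac34$ and GRH holds for quadratic $L$-functions.
\end{itemize}
For density estimates see \cite{JN,Lu}. The threshold proposed by Jakobson and Naud \cite{JN} is $\operatorname{Re}s=\delta/2$. At bounded height it has been reached for \emph{random} covers by Calder\'on--Magee--Naud \cite{CMN}, following \cite{MN}. We know of no earlier thin group or semigroup whose \emph{congruence} covers were shown to approach it.

By a \emph{Schottky semigroup} we mean a semigroup $\Gamma\subset\Lambda$ generated by a finite set $S$, $|S|\ge2$, for which there is a disk $D$ centered on $\R$ such that the sets $g(\overline D)$, $g\in S$, are pairwise disjoint and contained in $D$. The continued fraction semigroups of \cite{BK,MOW} are the model examples. Let $\delta$ be the dimension of the limit set. For a unitary representation $(\rho,V)$ of $\Lambda$, the transfer operator
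\begin{equation}\label{eq:L}
\LL_{s,\rho}f(z)=\sum_{g\in S}g'(z)^s\rho(g)^{-1}f(gz)
\end{equation}
acts on the $V$-valued Hardy space of $D$. Let $\mathcal R$ be the set of nontrivial irreducible representations of $\Lambda$ that factor through some $\SL(\ZZ/q\ZZ)$. The new resonances of all levels together are the zeros of $\det(1-\LL_{s,\rho})$, $\rho\in\mathcal R$. Put
$$
b(\delta)=\max\Big\{\frac\delta2,\ \delta-\frac12+\theta\Big\}.
$$
By the Kim--Sarnak bound, $b(\delta)=\delta/2$ whenever $\delta\le\frac{25}{32}$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $0<\delta_0<1$ and $\epsilon,H>0$. There is a Schottky semigroup $\Gamma\subset\SL(\ZZ)$ with $|\delta-\delta_0|<\epsilon$ such that, for every $\rho\in\mathcal R$,
$$
\|\LL_{s,\rho}\|\le\tfrac12\qquad\text{if }\ \operatorname{Re}s\ge b(\delta)+\epsilon\ \text{ and }\ |\operatorname{Im}s|\le H .
$$
In particular, this region contains no new resonance of any level. Moreover, the generating set satisfies $\|\sum_{g\in S}\rho(g)\|\le|S|^{b(\delta_0)/\delta_0+\epsilon}$ for every $\rho\in\mathcal R$.
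\end{theorem}

No hypothesis is assumed and no level is excluded. Applying the last assertion to the regular representation of $\SL(\ZZ/q\ZZ)$ gives counting with a square-root error term.

\begin{cor}
If $\delta_0\le\frac{25}{32}$, then for all $n,q\ge1$ and all $h\in\SL(\ZZ/q\ZZ)$,
$$
\Big|\#\{\gamma\in S^n:\gamma\equiv h \bmod q\}-\frac{|S|^n}{|\SL(\ZZ/q\ZZ)|}\Big|\le|S|^{(1/2+\epsilon)n}.
$$
\end{cor}

Both terms in $b(\delta)$ are necessary. To state this, let $\beta(\Gamma)$ be the infimum of those $\sigma>0$ for which $(1-\LL_{s,\rho})^{-1}$ exists and is bounded uniformly for real $s\ge\sigma$ and all but finitely many $\rho\in\mathcal R$.

\begin{theorem}[Optimality]\label{thm:lower}\leavevmode
\begin{enumerate}[(i)]
\item Every Schottky semigroup satisfies $\beta(\Gamma)\ge b(\delta)$.
\item Let $\Gamma\subset\SL(\ZZ)$ be a Schottky group and let $\frac12<\sigma<\delta-\frac12+\theta$. There is an $N$ such that, for every large prime $p$, the surface $X(Np)$ has an eigenvalue $s(1-s)$ with $s>\sigma$ whose eigenfunction is orthogonal to all functions on $X(N)$.
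\end{enumerate}
\end{theorem}

Together, Theorems \ref{thm:main} and \ref{thm:lower} give the exact formula
$$
\limsup_{\delta(\Gamma)\to\delta_0}\big(\delta(\Gamma)-\beta(\Gamma)\big)=\min\Big\{\frac{\delta_0}2,\ \frac12-\theta\Big\}\qquad(0<\delta_0<1),
$$
where $\Gamma$ ranges over Schottky semigroups. They also explain the number $\frac{25}{32}$. A single semigroup with $\delta>\frac{25}{32}$ and $\beta(\Gamma)=\delta/2$ would improve the Kim--Sarnak bound.

\subsection{Thick arithmetic Schottky groups}
As $\delta\to1$, the same threshold is attained by Schottky \emph{surfaces}.

\begin{theorem}\label{thm:groups}
For every $\epsilon>0$ there is a Schottky group $\Gamma\subset\SL(\ZZ)$ with $\delta>1-\epsilon$ such that, for every $q\ge1$, the only spectrum of $X(q)$ below $\frac14-\theta^2-\epsilon$ is the simple eigenvalue $\delta(1-\delta)$.
\end{theorem}

For these groups the constant is at least $\frac{975}{4096}-\epsilon=0.238\ldots-\epsilon$, whereas the three explicit bounds above tend to $\frac5{36}=0.138\ldots$ as $\delta\to1$. Theorems \ref{thm:groups} and \ref{thm:lower}(ii) immediately give the following.

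\begin{cor}
Selberg's eigenvalue conjecture holds if and only if, for every $\epsilon>0$, there is a Schottky group $\Gamma\subset\SL(\ZZ)$ with $\delta>1-\epsilon$ for which no $X(q)$ has an eigenvalue $s(1-s)$ with $\frac12+\epsilon\le s<\delta$.
\end{cor}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:groups} are existence results. They do not give the threshold $\delta/2$ for a prescribed Schottky group, and in Theorem \ref{thm:main} the semigroup depends on $H$. The proof of Theorem \ref{thm:main} cannot produce groups of dimension $\delta\le\frac12$. Its only arithmetic input is Lemma \ref{lem:smooth}. For such a group $L^2(\Gamma\backslash\SL(\R))$ is tempered, so that lemma also holds for $\ell^2(\Lambda/\Gamma)$, which has a $\Gamma$-invariant vector.
\end{remark}

\subsection{Outline of proof}
The explicit bounds above come from counting congruence returns and estimating a trace. We instead import the gap of the modular group. There are about $T^2$ continued fraction words of norm about $T$, and a smooth average of their transfer operators saves a factor $T^{-1+2\theta}$ at every level.

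We then form long words in these blocks, allowing only $T^{2\delta}$ choices at each step. The choices are made by a finite automaton whose output, from a random initial state, is exactly independent over any $k$ consecutive steps. As a result the saving per step is essentially $\max\{T^{-\delta},T^{-1+2\theta}\}$, however large $\dim\rho$ is.

The automaton is the wide replacement product of Ben-Aroya and Ta-Shma \cite{BT,Ta}. Jeronimo, Mittal, Roy and Wigderson \cite{JMRW} extended its analysis to operators. Lemma \ref{lem:amp} is a version of their theorem, of which we include a short proof. What we add is to run it on conformally weighted operators, with no loss of dimension or gap, and in such a way that the output generates a Schottky semigroup.

Theorem \ref{thm:lower} adapts the argument with Hecke points of Burger and Sarnak \cite{BS}. Theorem \ref{thm:groups} is proved by cutting a congruence surface along a sparse set of geodesics.

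\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the analytic tools. Sections \ref{sec:main}, \ref{sec:lower} and \ref{sec:groups} prove Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:groups}, in that order.

\subsection{Notation}
We put $G=\SL(\R)$ and write $\|g\|$ for the Frobenius norm. Right translation by $g$ is denoted by $R(g)$, and $\EE$ denotes an average. Implied constants never depend on the level or on $\rho$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schottky semigroups}
We use the following standard facts. A Schottky semigroup $\Gamma$ is free on $S$. If $x_0$ is the center of $D$, then $|\gamma'(z)|\asymp\gamma'(x_0)\asymp\|\gamma\|^{-2}$ for $\gamma\in\Gamma$ and $z\in D$. The dimension $\delta$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}\gamma'(x_0)^s$.

In \eqref{eq:L} we take the branch of $\log g'$ that is real on $D\cap\R$. The Hardy norm is the root mean square over $\partial D$. The operators
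$$
A_gf(z)=g'(z)^s\rho(g)^{-1}f(gz)
$$
satisfy $A_{gh}=A_hA_g$.

\subsection{Matrix coefficients}
Let $\varphi_s$ be the spherical function on $G$ with eigenvalue $s(1-s)$. For $\frac12<\sigma\le1$ we have $\varphi_\sigma(g)\asymp_\sigma\|g\|^{2\sigma-2}$, and $|\varphi_s|\le\varphi_\sigma$ whenever $s(1-s)\ge\sigma(1-\sigma)$.

We also need the usual decay estimate, see \cite[Theorem 2.1]{Sh} and \cite[\S9.1]{Ve}. There is an absolute constant $j_0$ with the following property. If $\eta>0$, and $f_1,f_2$ are smooth vectors in a multiple of $L^2(\Lambda(q)\backslash G)$ that are orthogonal to the $G$-invariant vectors, then
\begin{equation}\label{eq:decay}
|\langle R(g)f_1,f_2\rangle|\ll_\eta\|g\|^{-1+2\theta+\eta}\,\mathcal S(f_1)\,\mathcal S(f_2),
\end{equation}
where $\mathcal S$ is the $L^2$-Sobolev norm of order $j_0$.

For $F\in C_c^\infty(G)$, let $\|F\|_j$ be the largest sup-norm of a derivative of $F$ of order at most $j$ on the left and at most $j$ on the right.

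\begin{lemma}\label{lem:smooth}
Let $F\in C_c^\infty(G)$ be supported in $\{\|g\|\le T\}$. For all $\rho\in\mathcal R$ and $\eta>0$,
$$
\Big\|\sum_{\gamma\in\Lambda}F(\gamma)\rho(\gamma)^{-1}\Big\|\ll_\eta T^{1+2\theta+\eta}\,\|F\|_{j_0+4}.
$$
\end{lemma}

\begin{proof}
Passing to adjoints, we may replace $\rho(\gamma)^{-1}$ by $\rho(\gamma)$. Fix a coordinate neighborhood $B$ of the identity $e$ whose left $\Lambda$-translates are disjoint. For a unit vector $v\in V$ and $\alpha\in C_c^\infty(B)$, put
$$
\alpha_v(x)=\sum_{\gamma\in\Lambda}\alpha(\gamma^{-1}x)\rho(\gamma)v .
$$
This function is $\rho$-equivariant, and its Sobolev norm over $\Lambda\backslash G$ is that of $\alpha$. Since $\rho$ has no invariant vector, \eqref{eq:decay} applies to such functions.

Given a second pair $w,\tilde\alpha$, put $\Sigma(x,y)=\sum_\gamma F(x^{-1}\gamma y)\langle\rho(\gamma)v,w\rangle$. Unfolding and then using \eqref{eq:decay}, we get
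$$
\iint\Sigma(x,y)\alpha(y)\overline{\tilde\alpha(x)}\,dx\,dy=\int_GF(g)\langle R(g)\alpha_v,\tilde\alpha_w\rangle\,dg\ll T^{1+2\theta+\eta}\|F\|_0\,\mathcal S(\alpha)\mathcal S(\tilde\alpha).
$$
Differentiating $\Sigma$ in $x$ or $y$ along a left-invariant vector field replaces $F$ by a left or right derivative. So the same bound, with $\|F\|_j$ in place of $\|F\|_0$, holds for derivatives of $\Sigma$ of order at most $j$ in each variable.

Multiply $\Sigma$ by a fixed product cutoff equal to $1$ near $(e,e)$, and expand it in a Fourier series in local coordinates. Integration by parts bounds the coefficient at $(m,n)\in\ZZ^3\times\ZZ^3$ by
$$
O\big(T^{1+2\theta+\eta}\|F\|_j\,(1+|m|)^{j_0-j}(1+|n|)^{j_0-j}\big).
$$
For $j=j_0+4$ this is summable, which gives the required bound for $\Sigma(e,e)$.
\end{proof}

\subsection{Hecke points}
Suppose that $\theta>0$. Then there are numbers $\tau>\frac12$, arbitrarily close to $\frac12+\theta$, such that $\tau(1-\tau)$ is the eigenvalue of a real cusp form $\psi$ on some $\Lambda(N)\backslash\HH$. We view $\psi$ as a bounded function on $\Lambda(N)\backslash G$, with norm one for the invariant probability measure.

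\begin{lemma}\label{lem:hecke}
For each prime $p\nmid N$ there are a finite-dimensional unitary representation $(\rho_p,V_p)$ of $\Lambda/\Lambda(Np)$ without nonzero $\Lambda(N)$-invariant vectors, and a continuous map $v_p\colon G\to V_p$, with the following properties.
\begin{enumerate}[(i)]
\item The map $v_p$ is right $\mathrm{SO}(2)$-invariant, and $\|v_p(g)\|\le\|\psi\|_\infty$.
\item For $\gamma\in\Lambda$ we have $v_p(\gamma g)=\rho_p(\gamma)v_p(g)$.
\item For all $g,h\in G$ we have $\langle v_p(g),v_p(h)\rangle\to\varphi_\tau(g^{-1}h)$ as $p\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_p=\mathrm{diag}(p^{1/2},p^{-1/2})$, and give the finite set $O_p=\Lambda(N)\backslash\Lambda(N)a_p\Lambda$ its uniform probability measure. The group $\Lambda$ acts on it on the right, and $\Lambda(Np)$ acts trivially. The $\Lambda(N)$-orbits are the Hecke orbits $\Lambda(N)\backslash\Lambda(N)a_p\Lambda(N)\gamma$, with $\gamma$ in a fixed set of representatives of $\Lambda/\Lambda(N)$. As $p\to\infty$, each of them equidistributes in $\Lambda(N)\backslash G$ with respect to bounded continuous functions \cite{COU,EO}.

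Let $V_p\subset\ell^2(O_p)$ be the orthogonal complement of the $\Lambda(N)$-invariant functions, and let $v_p(g)$ be the projection of $o\mapsto\psi(og)$ to $V_p$. Then (i) and (ii) are clear. Part (iii) follows from equidistribution, since $\int\psi=0$ and $\int\psi(xg)\psi(xh)\,dx=\varphi_\tau(g^{-1}h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\delta_0$, $\epsilon$ and $H$. We will choose, in this order, a small number $\eta$, an integer $k$, a large integer $T$ and a large integer $n$. Implied constants may depend on $\delta_0,H,\eta,k$, but not on $T$ or $n$. We write $\sigma=\operatorname{Re}s$.

\subsection{The blocks}
Let $D=\{|z-\frac12|<\frac14\}$. For $g=\pmat abcd\in G$ with $c>0$, put $x=a/c$ and $y=d/c$. Then
\begin{equation}\label{eq:coords}
g(z)=x-\frac1{c^2(z+y)},\qquad g'(z)=\frac1{c^2(z+y)^2}.
\end{equation}
Let $\mathcal B$ be the set of $g\in\Lambda$ with
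$$
\tfrac38\le x\le\tfrac58,\qquad10\le y\le13,\qquad T\le c\le2T .
$$
For $g\in\mathcal B$ and $z\in\overline D$ we have $10\le|z+y|\le14$. Hence
\begin{equation}\label{eq:size}
|g(z)-x|\le\frac1{10c^2},\qquad|g(z)-\tfrac12|\le\tfrac3{16},\qquad(28T)^{-2}\le|g'(z)|\le T^{-2}.
\end{equation}

The disks $g(\overline D)$, $g\in\mathcal B$, are pairwise disjoint. Indeed, if $x_1\ne x_2$, then
$$
|x_1-x_2|\ge\frac1{c_1c_2}>\frac1{10}\big(c_1^{-2}+c_2^{-2}\big).
$$
If $x_1=x_2$, then $g_1^{-1}g_2$ is an integer translation, and a nonzero one moves $\overline D$ off itself.

Fix a smooth function $W\colon\R^3\to[0,1]$ supported in $(\frac38,\frac58)\times(10,13)\times(1,2)$ and equal to $1$ on $[\frac7{16},\frac9{16}]\times[11,12]\times[\frac54,\frac74]$. Let $\nu$ be the probability measure on $\mathcal B$ proportional to $W(x,y,c/T)$. Every reduced fraction $a/c$ is the first column of some $g\in\Lambda$ with $11\le y\le12$. So both $|\mathcal B|$ and the normalizing constant are of order $T^2$, and
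$$
\nu(g)\le C_1T^{-2}
$$
with an absolute constant $C_1$.

\begin{prop}\label{prop:base}
Let $\sigma\ge0$, $|\operatorname{Im}s|\le H$ and $\rho\in\mathcal R$. Put $C_0=4e^H$. Then $\|A_g\|\le C_0T^{-2\sigma}$ for $g\in\mathcal B$. If also $\sigma\le2$, then
$$
\Big\|\sum_{g\in\mathcal B}\nu(g)A_g\Big\|\ll T^{-2\sigma}\,T^{-1+2\theta+\eta}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:size} and Cauchy's formula, $\|f(gz)\|\le4\|f\|$. Also $|\arg g'(z)|\le1$. This gives the first bound.

For $z\in\overline D$ and $\zeta\in\partial D$, define a function on $G$ by
$$
F_{z,\zeta}(g)=W(x,y,c/T)\,\frac{T^{2s}g'(z)^s}{\zeta-g(z)},
$$
extended by zero outside the support of the first factor. By \eqref{eq:coords} and \eqref{eq:size}, it is a smooth function of $(x,y,c/T)$ whose derivatives are bounded uniformly in $T,z,\zeta,s$.

Differentiating on the left in the direction $\pmat{\xi_1}{\xi_2}{\xi_3}{-\xi_1}$ gives
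$$
\dot c/c=\xi_3x-\xi_1,\qquad\dot x=\xi_2+2\xi_1x-\xi_3x^2,\qquad\dot y=-\xi_3c^{-2}.
$$
Differentiating on the right gives
$$
\dot c/c=\xi_1+\xi_3y,\qquad\dot x=-\xi_3c^{-2},\qquad\dot y=\xi_2-2\xi_1y-\xi_3y^2 .
$$
Thus $\|F_{z,\zeta}\|_j\ll_j1$, and $\|g\|\ll T$ on the support. Cauchy's formula now yields
$$
\Big\|\sum_g\nu(g)A_gf(z)\Big\|\ll T^{-2\sigma-2}\int_{\partial D}\Big\|\sum_{g\in\Lambda}F_{z,\zeta}(g)\rho(g)^{-1}\Big\|\,\|f(\zeta)\|\,|d\zeta|,
$$
and Lemma \ref{lem:smooth} finishes the proof.
\end{proof}

\subsection{Amplification}
Let $E$ be a finite abelian group, let $k\ge2$, and let $J$ be the cyclic shift of the coordinates of $E^k$. Given $u_1,\dots,u_n\in E^k$ and an initial state $v_0\in E^k$, define
\begin{equation}\label{eq:walk}
v_i=Jv_{i-1}+u_i,\qquad r_i=\text{the first coordinate of }v_i .
\end{equation}

\begin{lemma}\label{lem:amp}
Let $U\subset E^k$ satisfy $|\EE_{u\in U}\chi(u)|\le\lambda$ for every nontrivial character $\chi$ of $E^k$. Let $B_r$, $r\in E$, be contractions of a Hilbert space $\mathcal H$, and put $\bar B=\EE_rB_r$. Suppose that $0<\kappa\le1$, $\|\bar B\|\le\kappa$ and $\lambda^{k/(k+1)}\le\kappa$. Then, with $v_0=0$,
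$$
\big\|\EE_{u_1,\dots,u_n\in U}\,B_{r_n}\cdots B_{r_1}\big\|\le|E|^{k/2}\,2^n\kappa^{n-1}.
$$
\end{lemma}

\begin{proof}
On $\ell^2(E^k,\mathcal H)$ consider the contraction
$$
M\Phi(v)=B_{r(v)}\,\EE_{u\in U}\,\Phi\big(J^{-1}(v-u)\big),
$$
where $r(v)$ is the first coordinate of $v$. The average in the lemma, applied to $f\in\mathcal H$, equals $\sum_vM^n(\mathbf 1_{\{0\}}f)(v)$. By Cauchy--Schwarz it is enough to show that $\|M^n\|\le2^n\kappa^{n-1}$.

Let $P$ be the projection onto the constant functions, which we identify with $\mathcal H$, and let $Q=1-P$. Fourier expansion on $E^k$ gives $\|MQ\|\le\lambda\le\kappa$.

The operator $PM^jP$ is the average of $B_{r_j}\cdots B_{r_1}$ over $u_1,\dots,u_j$ and a uniformly random $v_0$. Let $j\le k$ and fix the $u_i$. Then $r_1,\dots,r_j$ are translates of $j$ different coordinates of $v_0$, so they are independent and uniform. Hence
\begin{equation}\label{eq:indep}
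PM^jP=\bar B^jP\qquad(0\le j\le k).
\end{equation}

Put $R_i=P(MQ)^iMP$, so that $\|R_0\|\le\kappa$. For $1\le j\le k-1$, equation \eqref{eq:indep} gives
$$
PM^jQMP=PM^{j+1}P-(PM^jP)(PMP)=0 .
$$
On the other hand, inserting $1=P+Q$ repeatedly gives $PM^jQ=\sum_{i=1}^jPM^{j-i}P(MQ)^i$. Therefore $\sum_{i=1}^j\bar B^{j-i}R_i=0$. By induction on $j$, we get $R_1=\dots=R_{k-1}=0$. For $i\ge k$ we have $\|R_i\|\le\lambda^i\le\kappa^{i+1}$. So $\|R_i\|\le\kappa^{i+1}$ for all $i\ge0$.

Finally, expand $(MP+MQ)^n$ into $2^n$ terms. The term $(MQ)^n$ has norm at most $\kappa^n$. Every other term has the form
$$
(MQ)^{i_0}\,MP\,R_{i_1}\cdots R_{i_l}\,(MQ)^{i_{l+1}},
$$
where $R_i$ accounts for $i+1$ of the $n$ factors. Its norm is at most $\kappa^{n-1}$.
\end{proof}

\subsection{Choosing the automaton}
Choose an even integer $n_0$ with $T^2/(4C_1)\le n_0\le T^2/(2C_1)$. Put $m=n_0T$ and $E=\ZZ/m\ZZ$. Divide $E$ into consecutive, possibly empty, arcs $E_g$, $g\in\mathcal B$, with $\big||E_g|-m\nu(g)\big|\le1$. Then $|E_g|\le T$. Define $\ell\colon E\to\mathcal B$ by $\ell(r)=g$ for $r\in E_g$.

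The law of $\ell(r)$ differs from $\nu$ by at most $|\mathcal B|/m\ll T^{-1}$ in $\ell^1$. So under the hypotheses of Proposition \ref{prop:base}, with $\sigma\le2$,
\begin{equation}\label{eq:mean}
\|\EE_rA_{\ell(r)}\|\ll T^{-2\sigma}\,T^{-1+2\theta+\eta}.
\end{equation}

The map $\ell$ is far from injective. To obtain a free semigroup we therefore need a set $U$ that is separated as well as pseudorandom.

\begin{lemma}\label{lem:U}
For large $T$ there is a set $U\subset E^k$ with the following properties.
\begin{enumerate}[(i)]
\item $|U|\asymp T^{2\delta_0}$.
\item $|\EE_{u\in U}\chi(u)|\ll T^{-\delta_0}\log T$ for every nontrivial character $\chi$.
\item The first coordinates of distinct elements of $U$ are at distance greater than $T$ in $\ZZ/m\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $E$ into consecutive arcs $I_j$, $j\in\ZZ/n_0\ZZ$, of length $T$. Let $\varpi=T^{2\delta_0}/n_0$, which is less than $\frac12$ for large $T$. Choose, all independently, Bernoulli variables $\xi_j$ of mean $\varpi$ and uniform points $w_j\in I_j\times E^{k-1}$. Put
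$$
U=\{w_j:\xi_j=1,\ \xi_{j+1}=0\}.
$$
Two adjacent indices are never both selected, which gives (iii).

The sum $\sum_j\xi_j(1-\xi_{j+1})\chi(w_j)$ has mean $(1-\varpi)T^{2\delta_0}$ if $\chi$ is trivial, and mean zero otherwise. Its terms are bounded by $1$ and have second moment at most $\varpi$. Those with $j$ of a given parity are independent. By Bernstein's inequality, the sum deviates from its mean by more than $T^{\delta_0}\log T$ with probability $O(e^{-c(\log T)^2})$, for some $c>0$. There are only $m^k=T^{O(1)}$ characters, so some choice satisfies (i) and (ii).
\end{proof}

\subsection{Finishing the proof}
Run \eqref{eq:walk} from $v_0=0$, and define
$$
S=\{\ell(r_1)\ell(r_2)\cdots\ell(r_n):u_1,\dots,u_n\in U\}.
$$
Suppose that two sequences $(u_i)$ first differ at the index $j$. They produce the same blocks before $j$. By Lemma \ref{lem:U}(iii) and $|E_g|\le T$, they produce different blocks at $j$. The corresponding words therefore map $\overline D$ to disjoint disks inside $D$. Hence $|S|=|U|^n$, and $S$ generates a Schottky semigroup $\Gamma$.

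By \eqref{eq:size}, $(28T)^{-2n}\le|g'|\le T^{-2n}$ on $D$ for $g\in S$. Thus
$$
\frac{\log|U|}{2\log(28T)}\le\delta\le\frac{\log|U|}{2\log T},
$$
and so $|\delta-\delta_0|<\eta$ for large $T$, whatever the value of $n$.

Let $\mu=\min\{\delta_0,1-2\theta\}$, so that $2\delta_0-\mu=2b(\delta_0)$. Take $\eta<\min\{\mu/2,\epsilon/4\}$ and $k>1/\eta$, and put $\kappa=T^{-\mu+2\eta}$. Let $0\le\sigma\le2$, $|\operatorname{Im}s|\le H$ and $\rho\in\mathcal R$. For large $T$, Proposition \ref{prop:base}, \eqref{eq:mean} and Lemma \ref{lem:U}(ii) show that Lemma \ref{lem:amp} applies to
$$
B_r=C_0^{-1}T^{2\sigma}A_{\ell(r)}.
$$
Since $\LL_{s,\rho}=|U|^n\,\EE\,A_{\ell(r_n)}\cdots A_{\ell(r_1)}$, we obtain
$$
\|\LL_{s,\rho}\|\le m^{k/2}\kappa^{-1}\big(2C_0|U|\kappa T^{-2\sigma}\big)^n .
$$
Fix $T$ so large that also $T^{2\delta_0-\eta}\le|U|\le T^{2\delta_0+\eta}/(2C_0)$. Then fix $n$ so large that $T^{\eta n}\ge2m^{k/2}\kappa^{-1}$. With these choices,
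\begin{equation}\label{eq:final}
\|\LL_{s,\rho}\|\le\tfrac12\,T^{2n(b(\delta_0)+2\eta-\sigma)}.
\end{equation}

The function $b$ is $1$-Lipschitz. So the right side of \eqref{eq:final} is at most $\frac12$ when $\sigma\ge b(\delta)+\epsilon$. For $\sigma>2$, the trivial bound $(C_0|U|T^{-4})^n\le\frac12$ suffices.

Finally, apply \eqref{eq:final} with $s=0$ to constant functions, and take adjoints. This gives
$$
\Big\|\sum_{g\in S}\rho(g)\Big\|\le|S|^{(b(\delta_0)+2\eta)/(\delta_0-\eta)},
$$
which is the last assertion of the theorem if $\eta$ was chosen small enough. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Semigroups}
Let $\beta(\Gamma)<\sigma<2$, and call $\rho\in\mathcal R$ \emph{good} if it lies outside the finite exceptional set for $\sigma$. The derivative of $\LL_{s,\rho}$ in $s$ is locally bounded, uniformly in $\rho$. Hence there is a connected complex neighborhood $\mathcal U$ of $[\sigma,2]$, symmetric about $\R$, on which $(1-\LL_{s,\rho})^{-1}$ is holomorphic and uniformly bounded for all direct sums $\rho$ of good representations.

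Apply this resolvent to a constant function $v$ and evaluate at the center $x_0$ of $D$. We find that
$$
\mathcal P_\rho(s)v=\sum_{\gamma\in\Gamma\cup\{e\}}\gamma'(x_0)^s\rho(\gamma)^{-1}v\qquad(\operatorname{Re}s>\delta)
$$
continues holomorphically to $\mathcal U$, with norm $O(\|v\|)$.

First let $\rho$ be the regular representation of $\SL(\mathbb F_p)$ on functions of mean zero, and let $v$ be the projection of the indicator function of the identity. For large $p$ all constituents of $\rho$ are good. The holomorphic functions $\langle\mathcal P_\rho(s)v,\mathcal P_\rho(\bar s)v\rangle$ are uniformly bounded on $\mathcal U$. For $\operatorname{Re}s>\delta$ they converge, as $p\to\infty$, to $\sum_\gamma\gamma'(x_0)^{2s}$. By Vitali's theorem this series continues holomorphically to $\mathcal U$. Its coefficients are positive, so by Landau's theorem its abscissa of convergence is a singular point. That abscissa is $\delta/2$, whence $\delta/2\le\sigma$. This proves (i) if $\theta=0$.

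If $\theta>0$, take $\rho_p$ and $v_p$ from Lemma \ref{lem:hecke}. A given irreducible representation occurs in at most one $\rho_p$, because $\Lambda(Np)$ and $\Lambda(Np')$ generate $\Lambda(N)$ for $p\ne p'$. So all constituents of $\rho_p$ are good for large $p$. For $\operatorname{Re}s>\delta$,
$$
\langle\mathcal P_{\rho_p}(s)v_p(e),v_p(e)\rangle\longrightarrow\sum_\gamma\gamma'(x_0)^s\varphi_\tau(\gamma).
$$
Since $\varphi_\tau(\gamma)\asymp\gamma'(x_0)^{1-\tau}$, the limit is a series with positive coefficients and abscissa $\delta+\tau-1$. As before, $\delta+\tau-1\le\sigma$. Letting $\tau\to\frac12+\theta$ proves (i).

\subsection{Groups}
The hypothesis of (ii) forces $\theta>0$ and $\delta>\frac12$. Choose $\tau$, and with it $N$, so that $\sigma<\delta+\tau-1$. Let $\phi$ be the $L^2$-normalized positive eigenfunction on $\Gamma\backslash\HH$ with eigenvalue $\delta(1-\delta)$, viewed as a function on $\Gamma\backslash G$.

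The $V_p$-valued function $\Psi_p=\phi\,v_p$ is square-integrable, $\Gamma$-equivariant and right $\mathrm{SO}(2)$-invariant. By Lemma \ref{lem:hecke} and dominated convergence, for every $a\in G$,
$$
\langle R(a)\Psi_p,\Psi_p\rangle=\int_{\Gamma\backslash G}\phi(ga)\phi(g)\langle v_p(ga),v_p(g)\rangle\,dg\longrightarrow\varphi_\delta(a)\varphi_\tau(a).
$$

Suppose that, for infinitely many $p$, the Laplacian on $\Gamma$-equivariant $V_p$-valued functions had no spectrum below $\sigma(1-\sigma)$. For these $p$ the spectral theorem gives $|\langle R(a)\Psi_p,\Psi_p\rangle|\le\varphi_\sigma(a)\|\Psi_p\|^2$. In the limit, $\varphi_\delta\varphi_\tau\le\varphi_\sigma$. Letting $\|a\|\to\infty$ gives $\delta+\tau-1\le\sigma$, a contradiction.

The spectrum below $\frac14$ is discrete \cite{Bo}. So for every large $p$ there is a $V_p$-valued eigenfunction with parameter $s>\sigma$, and its coordinates are eigenfunctions on $X(Np)$. By strong approximation, $\Gamma(N)$ maps onto $\Lambda(N)/\Lambda(Np)\cong\SL(\mathbb F_p)$ for large $p$. Since $V_p$ has no $\Lambda(N)$-invariant vectors, these coordinates average to zero over the fibers of $X(Np)\to X(N)$. This proves (ii). \qed

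\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}

\subsection{Cutting a congruence surface}
Fix a large number $L$. An \emph{edge} will mean an edge of the Farey tessellation, that is, a $\Lambda$-translate of the geodesic $e_0=(0,\infty)$. Say that two edges \emph{clash} if they have no common endpoint and are at distance at most $2L$.

For $g=\pmat abcd\in\Lambda$ with $abcd\ne0$, the distance from $e_0$ to $ge_0$ is $\operatorname{arccosh}|ad+bc|$. Hence only finitely many $g$ make $ge_0$ clash with $e_0$, and every edge clashes with the same finite number $\Delta$ of others. Since $\Lambda(N)$ is normal, for large $N$ no edge clashes with one of its own $\Lambda(N)$-translates.

Let $Y=\Lambda(N)\backslash\HH$, and say that two edges of $Y$ clash if some of their lifts do. Exactly $N$ edges of $Y$ end at each cusp. We choose one of them for each cusp, in such a way that no two chosen edges clash. This is possible once $N\ge4\Delta$, by Haxell's theorem \cite{Ha}: if the vertices of a graph of maximal degree $\Delta'$ are partitioned into classes of size at least $2\Delta'$, then there is an independent set meeting every class. We apply it to the pairs consisting of a cusp and an edge ending there, with $\Delta'=2\Delta$.

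If $Y$ has $h$ cusps, its area is $\pi Nh/3$. The cusp neighborhoods above height $\sqrt N$ have total area $h\sqrt N$. A point outside them that lies within $L$ of a chosen edge lies within $L$ of a fixed segment of that edge, of length $\log N+2L$. So the $L$-neighborhood of the chosen edges has area
$$
O\big(h\sqrt N+he^L(\log N+L)\big).
$$
We fix $N$ so large that this is less than half the area of $Y$.

Remove all lifts of the chosen edges from $\HH$. The remaining components are convex. By the area estimate there is a component $C$, with stabilizer $\Gamma\subset\Lambda(N)$, such that at least half the area of $\Gamma\backslash C\subset Y$ is at distance at least $L$ from the boundary.

The group $\Gamma$ is torsion-free. It is finitely generated, because $\Gamma\backslash C$ consists of finitely many ideal triangles, and it has infinite covolume, because it preserves the proper convex set $C$. It contains no parabolic element. Indeed, after moving any given cusp to $\infty$, the removed edges include a periodic family of vertical lines. Then $C$ lies between two of them, so it is not invariant under any translation. Thus $\Gamma$ is convex cocompact, and hence a Schottky group \cite{Bu}.

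\subsection{The spectrum}
Define $\Gamma$-invariant Lipschitz functions
$$
\vartheta(z)=\frac\pi2\min\Big\{1,\frac{\operatorname{dist}(z,\HH\smallsetminus C)}L\Big\},\qquad\chi_1=\sin\vartheta,\qquad\chi_2=\cos\vartheta,
$$
and put $\omega=\pi^2/(4L^2)$, so that $|\nabla\vartheta|^2\le\omega$. By the choice of $C$, the Rayleigh quotient of $\chi_1$ on $\Gamma\backslash\HH$ is at most $2\omega$. For large $L$ it follows that $\delta>\frac12$ and $\delta(1-\delta)\le2\omega$. Hence $\delta\to1$ as $L\to\infty$.

Now let $q\ge1$ and let $f\in C_c^\infty(X(q))$ be real. The IMS localization formula gives
\begin{equation}\label{eq:ims}
\int|\nabla f|^2\ge\int|\nabla(\chi_1f)|^2+\int|\nabla(\chi_2f)|^2-\omega\int f^2 .
\end{equation}

The function $\chi_1f$ vanishes outside $\Gamma(q)\backslash C$, which is an open subset of the congruence surface $(\Lambda(N)\cap\Lambda(q))\backslash\HH$. Extending it by zero to that surface, we get
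\begin{equation}\label{eq:one}
\int|\nabla(\chi_1f)|^2\ge\big(\tfrac14-\theta^2\big)\int(\chi_1f)^2\qquad\text{if }\int\chi_1f=0 .
\end{equation}

The set $\{\chi_2\ne0\}\subset\HH$ is the union of the open $L$-neighborhoods of the half-planes lying beyond the boundary edges of $C$. Since no two of these edges clash, two such neighborhoods meet only if their edges share an endpoint. Each endpoint belongs to at most two boundary edges. So each component of $\{\chi_2\ne0\}$ corresponds to a chain of consecutive edges.

The stabilizer of a component in $\Gamma(q)$ is torsion-free, and it acts faithfully on the chain because no hyperbolic element of $\Lambda$ fixes a cusp. It is therefore trivial or infinite cyclic. Thus each component of $\{\chi_2\ne0\}$ in $X(q)$ is an open subset of $\HH$ or of a hyperbolic cylinder. Both of these have spectrum $[\frac14,\infty)$, so
\begin{equation}\label{eq:two}
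\int|\nabla(\chi_2f)|^2\ge\tfrac14\int(\chi_2f)^2 .
\end{equation}

By \eqref{eq:ims}, \eqref{eq:one} and \eqref{eq:two}, the Rayleigh quotient on $X(q)$ is at least $\frac14-\theta^2-\omega$ on a subspace of codimension one. By the min-max principle, $X(q)$ has at most one eigenvalue below this number, counted with multiplicity. That eigenvalue is $\delta(1-\delta)$. Taking $L$ large completes the proof. \qed

\end{document}
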